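\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Least-Element Lists and Undirected Minimum-Cost Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sherman showed that uncapacitated minimum-cost flow on an undirected graph with $n$ vertices and $m$ edges can be approximated within a factor $1+\epsilon$, with a dual certificate, in $\epsilon^{-2}m^{1+o(1)}$ time. We give a short, self-contained proof. It allows arbitrary positive edge costs and yields running time $O(\epsilon^{-2}(m+n\log n)\log^3 n)$.

The main step is a preconditioner given by one formula. Order the vertices at random, once. For every radius $r$, let each vertex send a $dr/(r\ln 2)$ share of its demand between the first vertex within distance $r$ of it and the first vertex within distance $2r$. The resulting matrix has $O(\log n)$ entries per column and estimates the optimal cost of all demands simultaneously within a factor $O(\log n)$. The construction uses no geometric embedding, graph decomposition or contraction, and the flow is found by a single loop, without residual recursion or binary search.
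\end{abstract}

\section{Introduction}
The uncapacitated minimum-cost flow problem, also called transshipment, asks for the cheapest way to move a commodity from its sources to its sinks, when each edge charges a fixed price per unit carried. On an undirected graph this is an $\ell_1$ minimization problem under linear constraints. First-order methods solve it quickly once they are given a good \emph{preconditioner}: a sparse matrix $P$ such that $\|Pb\|_1$ approximates the optimal cost of every demand vector $b$.

Sherman~\cite{Sherman} introduced this approach and used it to compute a $(1+\epsilon)$-approximate flow in $\epsilon^{-2}m^{1+o(1)}$ time. His preconditioner combines Bourgain's embedding, dimension reduction, and a hierarchy of lattices. His solver composes weak solvers recursively on the residual demand and finishes on a spanning tree. Later proofs replace the geometry by clusterings of the graph, built scale by scale.

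In this paper we reprove Sherman's min-cost flow theorem with a preconditioner that treats all scales at once. Its analysis consists of the triangle inequality, a change of variables, and the fact that a random permutation has few records. We also include a complete analysis of a solver, so that Dijkstra's algorithm is the only algorithm we take for granted. We describe the two parts in turn and then compare with earlier work.

\subsection{The Solver}
Section~\ref{approx} defines the problem and the two properties we need from $P$. The columns of $P$ must vary slowly along edges, and we must be able to route any demand $b$ at cost at most $\|Pb\|_1$. Section~\ref{solver} turns such a matrix into an approximation scheme. The solver keeps a vertex potential and a budget. In each iteration the potential suggests a flow within the budget. If this flow nearly meets the demands, we save it and lower the budget. If it does not, $P$ supplies a direction that improves the potential. At the end, the unmet demand of the saved flow is routed directly.

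\subsection{Minimum Cost Flow}
Section~\ref{mincostsec} states the main theorem, and Section~\ref{presec} constructs the preconditioner. Fix an order on the vertices, and let $c_v(r)$ be the first vertex within distance $r$ of $v$. As $r$ grows, $c_v(r)$ moves from $v$ to the first vertex of the graph. If the order is random, it changes only $O(\log n)$ times, whatever the edge lengths are. The values it takes form Cohen's \emph{least-element list} of $v$~\cite{Cohen}.

We route the demand of $v$ over the hops $(c_v(r),c_v(2r))$, with weight proportional to $dr/r$. The hops telescope, so this is a valid routing. A hop has length at most $3r$, which cancels the $1/r$ in its weight. Hence the routings of $u$ and $v$ differ, in cost, by at most a constant times the measure of the set of radii where $c_u$ and $c_v$ disagree. Each list entry accounts for one interval of such radii, of length $d(u,v)$. That is the whole analysis.

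\subsection{Related Work}
Li~\cite{Li} and Andoni, Stein and Zhong~\cite{ASZ} reduced Sherman's $m^{o(1)}$ overhead to a polylogarithm for polynomially bounded costs, still using Bourgain's embedding. Zuzic et al.~\cite{ZGYHS} and Rozho\v{n} et al.~\cite{RGHZL} built oblivious routings from low-diameter decompositions and neighborhood covers instead.

Two proofs are closest to ours. Fox~\cite{Fox} gives a simple deterministic algorithm for arbitrary positive costs. Her $O(\log^3 n)$-approximate preconditioner imitates the expected routing in a random tree embedding, and we take that idea from her. She builds a sequence of minors, one for each relevant scale, constructs a Thorup--Zwick oracle~\cite{TZ} in each, and aggregates demands across the minors. For the solver she invokes~\cite{Zuzic}. Kyng, Probst Gutenberg and Rieder~\cite{KPR} obtain an $O(\log n)$-competitive oblivious routing for polynomially bounded costs. They use random-shift decompositions at every scale, and a ball-growing argument to amortize the loss over the scales. We obtain the ratio of the second paper for the costs allowed by the first, with neither minors nor decompositions. We do not recover the determinism of the first or the parallelism of the second.

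Our ingredients have well-known sources. Assigning each vertex to the first vertex in a ball of random radius is due to Calinescu, Karloff and Rabani~\cite{CKR}. It underlies the tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT}, and Lemma~\ref{stable} is the interval argument from those papers, applied to a fixed order. Lemma~\ref{lists} is due to Cohen~\cite{Cohen}. Her lists were used to sample such trees in~\cite{Khan,BGS}. What we add is the observation that one order with short lists already serves all demands, and that the average over the radius can then be written down exactly as a sparse matrix.

The solver is a rearrangement of the soft-max methods of Becker et al.~\cite{BFKL} and Zuzic~\cite{Zuzic}, and we claim no new idea in it. Accelerated solvers reduce the factor $\epsilon^{-2}$ to $\epsilon^{-1}$~\cite{JT,GKZ}. For bounded integer data, even directed capacitated min-cost flow can be solved exactly in almost-linear time, by interior point methods with dynamic data structures~\cite{CKLPPS}; see~\cite{KMPS} for a recent simplification.

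\section{Approximate Solutions}\label{approx}
Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices, $m$ edges, lengths $\ell(e)>0$, and shortest-path metric $d$. We discard loops and keep only the shortest of parallel edges, so $\log m=O(\log n)$. Running times count operations on real numbers, including $\exp$ and $\log$, at unit cost. Like~\cite{Sherman}, we do not analyze bit complexity.

Orient the edges arbitrarily. A \emph{flow} $f\in\R^E$ has cost $\|f\|_\ell=\sum_e\ell(e)|f(e)|$, and $(Df)(v)$ denotes its net inflow at $v$. A \emph{demand} is a vector $b\in\R^V$ with sum zero. A flow \emph{routes} $b$ if $Df=b$, and $\|b\|_\opt$ is the least cost of such a flow. We write $\one_v\in\R^V$ for the indicator of $v$.

For a \emph{potential} $\phi\in\R^V$ and an edge $e$ from $u$ to $v$, put $\nabla\phi(e)=(\phi(v)-\phi(u))/\ell(e)$. Then
\begin{equation}\label{parts}
\phi\cdot Df=\sum_e \ell(e)f(e)\,\nabla\phi(e).
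\end{equation}
In particular $\phi\cdot b\le\|b\|_\opt$ whenever $\|\nabla\phi\|_\infty\le1$. We call $(f,\phi)$ an \emph{$\epsilon$-solution} for $b$ if
\[
Df=b,\qquad \|\nabla\phi\|_\infty\le1,\qquad \|f\|_\ell\le(1+\epsilon)\,\phi\cdot b .
\]
Thus $f$ meets the demands exactly, and $\phi$ certifies that its cost is at most $(1+\epsilon)\|b\|_\opt$. We assume $0<\epsilon\le1$ throughout.

\begin{defn}\label{predef}
Let $\alpha\ge1$. A matrix $P$ with columns $P_v$, $v\in V$, is an \emph{$\alpha$-preconditioner} if:
\begin{enumerate}
\item[(P1)] $\|P_u-P_v\|_1\le\alpha\,\ell(uv)$ for every edge $uv$;
\item[(P2)] it comes with a procedure $R$ that maps each demand $b$ to a flow $R(b)$ routing $b$, with $\|R(b)\|_\ell\le\|Pb\|_1$.
\end{enumerate}
It has \emph{evaluation time} $M\ge m$ if each of $P$, $P^\top$ and $R$ can be applied in $O(M)$ time.
\end{defn}

By (P1), $\|PDf\|_1\le\alpha\|f\|_\ell$ for every flow $f$. Hence, for every demand $b$ and every vector $y$,
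\begin{equation}\label{sandwich}
\|b\|_\opt\le\|Pb\|_1\le\alpha\|b\|_\opt
\qquad\text{and}\qquad
\|\nabla P^\top y\|_\infty\le\alpha\|y\|_\infty ,
\end{equation}
where the first inequality is (P2) and the last is (P1) again.

\section{Solving with a Preconditioner}\label{solver}
\begin{theorem}\label{solve}
Given an $\alpha$-preconditioner with evaluation time $M$, an $\epsilon$-solution for any demand can be computed in $O(M\alpha^2\epsilon^{-2}\log n)$ time.
\end{theorem}

We use the soft maximum $S(z)=\ln\bigl(\frac1m\sum_e\cosh z(e)\bigr)$ on $\R^E$. Its gradient is $S'(z)(e)=\sinh z(e)/\sum_{e'}\cosh z(e')$. Directly from these formulas,
\[
S(z)\ge0,\qquad \|z\|_\infty\le S(z)+\ln 2m,\qquad \|S'(z)\|_1\le1 .
\]
The second derivative of $t\mapsto S(z+ty)$ is the variance of a random variable taking the values $\pm y(e)$, with probabilities proportional to $\exp(\pm(z(e)+ty(e)))$. It is therefore at most $\|y\|_\infty^2$, and
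\begin{equation}\label{smooth}
S(z+y)\le S(z)+S'(z)\cdot y+\tfrac12\|y\|_\infty^2 .
\end{equation}

Assume $b\ne0$, and let $\delta=\epsilon/3$ and $\eta=\delta/\alpha^2$. The solver maintains a potential $\phi$, a saved flow $\bar f$, and a budget $g>0$. Initially $\phi=0$, $\bar f=0$ and $g=\|Pb\|_1$. While
\[
\Psi:=\frac{\phi\cdot b}{g}-S(\nabla\phi)<\ln 2m ,
\]
it repeats the following.
\begin{enumerate}
\item Let $p=S'(\nabla\phi)$, let $f(e)=g\,p(e)/\ell(e)$, and let $\rho=b-Df$.
\item If $\|P\rho\|_1\le\delta g$, set $\bar f\leftarrow f$ and $g\leftarrow g/(1+\delta)$.
\item Otherwise, set $\phi\leftarrow\phi+\eta\psi$, where $\psi=P^\top\sign(P\rho)$.
\end{enumerate}
It then outputs the flow $\bar f+R(b-D\bar f)$ and the potential $\phi/\|\nabla\phi\|_\infty$.

\subsection{Proof of Theorem \ref{solve}}
The saved flow always satisfies
\begin{equation}\label{invariant}
\|b\|_\opt\le\|\bar f\|_\ell+\|P(b-D\bar f)\|_1\le(1+\delta)^2g .
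\end{equation}
The left inequality follows from (P2). The right one holds initially, and step~2 restores it because $\|f\|_\ell=g\|p\|_1\le g$. Since $g$ starts at no more than $\alpha\|b\|_\opt$, step~2 is taken at most $2+\log_{1+\delta}\alpha$ times.

Next we show that $\Psi$, which starts at $0$, never decreases. As long as $\Psi\ge0$ we have $\phi\cdot b\ge0$, so lowering $g$ in step~2 cannot lower $\Psi$. In step~3, we have $\psi\cdot\rho=\|P\rho\|_1>\delta g$. Also $\|\nabla\psi\|_\infty\le\alpha$ by~\eqref{sandwich}, and $p\cdot\nabla\psi=\psi\cdot Df/g$ by~\eqref{parts}. By~\eqref{smooth}, $\Psi$ increases by at least
\[
\eta\,\frac{\psi\cdot b}{g}-\eta\,p\cdot\nabla\psi-\frac{\eta^2\alpha^2}{2}
=\eta\,\frac{\psi\cdot\rho}{g}-\frac{\eta^2\alpha^2}{2}
\ge\frac{\delta^2}{2\alpha^2}.
\]
So step~3 is taken at most $1+2\alpha^2\delta^{-2}\ln2m$ times. Each iteration takes $O(M)$ time, which gives the stated bound.

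On termination, $\phi\cdot b/g\ge S(\nabla\phi)+\ln2m\ge\|\nabla\phi\|_\infty$. The middle quantity is positive, so $\phi$ is not constant, and the output potential is well defined and has value at least $g$. The output flow routes $b$. By (P2) and~\eqref{invariant}, its cost is at most $(1+\delta)^2g\le(1+\epsilon)g$. \qed

\section{Uncapacitated Min-Cost Flow}\label{mincostsec}
Our main theorem contains the min-cost flow theorem of Sherman~\cite[Theorem~7.1]{Sherman}, together with the dual solution announced in his abstract.

\begin{theorem}\label{main}
There is a randomized algorithm that, given a connected undirected graph with arbitrary positive edge lengths, a demand $b$, and $\epsilon$, outputs an $\epsilon$-solution for $b$. The output is always correct. With probability at least $1-1/n$, the running time is $O(\epsilon^{-2}(m+n\log n)\log^3n)$.
\end{theorem}

All that remains is to supply the preconditioner.

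\begin{theorem}\label{pre}
There is a randomized algorithm that outputs an integer $K$ and a $26K$-preconditioner with at most $2K$ nonzero entries per column and evaluation time $m+Kn$. It takes $O(Km\log n)$ time, and $K\le3\log_2(n+1)$ with probability at least $1-1/n$.
\end{theorem}

Theorem~\ref{main} follows by applying Theorem~\ref{solve} to this preconditioner, with $\alpha=O(\log n)$ and $M=O(m+n\log n)$.

\section{Preconditioning Min-Cost Flow}\label{presec}
Fix a linear order on $V$, with first vertex $o$. For $r>0$, let $c_v(r)$ be the first vertex $x$ with $d(v,x)\le r$. Then $c_v(r)=v$ for small $r$, and $c_v(r)=o$ for large $r$. The set of values of $c_v$ is the \emph{least-element list}
\[
L(v)=\{x\in V:\ d(v,x)<d(v,y)\text{ for all $y$ preceding }x\},
\]
and $c_v$ is a step function that jumps exactly at the radii $d(v,x)$ with $x\in L(v)\setminus\{v\}$. Let $K=\max_v|L(v)|$.

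We need two facts about these lists. The first says that they are short and easy to compute. It is the only place where randomness enters, and we prove it in Section~\ref{listproof}.

\begin{lemma}[Cohen~\cite{Cohen}]\label{lists}
\leavevmode
\begin{enumerate}
\item[(a)] For a uniformly random order, $K\le3\log_2(n+1)$ with probability at least $1-1/n$.
\item[(b)] In $O(Km\log n)$ time one can compute every list $L(v)$, with its distances from $v$, and for every $x$ a tree $T_x\subseteq G$ of shortest paths from $x$ whose vertex set is $\{v:x\in L(v)\}$.
\end{enumerate}
\end{lemma}

The second says that nearby vertices seldom disagree. It holds for every order.

\begin{lemma}\label{stable}
For all $u,v\in V$, the set $Z=\{r>0:c_u(r)\ne c_v(r)\}$ has Lebesgue measure $|Z|\le2K\,d(u,v)$.
\end{lemma}
\begin{proof}
Let $r\in Z$, and suppose that $x=c_u(r)$ precedes $c_v(r)$. Then $x$ is not within distance $r$ of $v$, so
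\[
d(u,x)\le r<d(v,x)\le d(u,x)+d(u,v).
\]
Thus $r$ lies in one of $|L(u)|$ intervals of length $d(u,v)$, one for each $x\in L(u)$. The case where $c_v(r)$ precedes $c_u(r)$ is symmetric.
\end{proof}

\subsection{The Routing Scheme}
The \emph{hop} of $v$ at radius $r$ is the ordered pair $h_v(r)=(c_v(r),c_v(2r))$. Let $H$ be the set of pairs $(x,y)$ with $x\ne y$ that occur as hops. For $(x,y)\in H$, consider the vertices $v$ that have this hop at some radius. Let $s(x,y)$ be one that minimizes $d(v,x)+d(v,y)$, and let $w(x,y)$ be the minimum. By this choice,
\begin{equation}\label{short}
h_v(r)=(x,y)\in H\quad\Longrightarrow\quad w(x,y)\le3r .
\end{equation}
The preconditioner has one row for each $(x,y)\in H$. With brackets denoting indicators, its entries are
\begin{equation}\label{formula}
P_v(x,y)=w(x,y)\,a_v(x,y),\qquad
a_v(x,y)=\frac1{\ln2}\int_0^\infty\bigl[h_v(r)=(x,y)\bigr]\,\frac{dr}{r}.
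\end{equation}
The integral is finite because $c_v(r)=c_v(2r)$ for all small $r$ and all large $r$.

We now prove Theorem~\ref{pre}, taking the order uniformly at random. The bound on $K$ is Lemma~\ref{lists}(a), and the rest of the argument works for any order.

\paragraph{Property (P1).}
By~\eqref{formula},
\[
\|P_u-P_v\|_1\le\frac1{\ln2}\int_0^\infty\sum_{(x,y)\in H}w(x,y)\,
\Bigl|\bigl[h_u(r)=(x,y)\bigr]-\bigl[h_v(r)=(x,y)\bigr]\Bigr|\,\frac{dr}r .
\]
The sum vanishes unless $r\in Z$ or $2r\in Z$, and such radii have measure at most $\frac32|Z|$. For any $r$, the sum has at most two nonzero terms, each at most $3r$ by~\eqref{short}. Lemma~\ref{stable} therefore gives
\[
\|P_u-P_v\|_1\le\frac{6}{\ln2}\cdot\frac32\,|Z|\le\frac{18}{\ln2}\,K\,d(u,v)\le26K\,d(u,v),
\]
and $d(u,v)\le\ell(uv)$ when $uv$ is an edge.

\paragraph{Property (P2).}
Fix $v$, and choose $r_0<r_1$ so that $c_v=v$ on $(0,2r_0]$ and $c_v=o$ on $[r_1,\infty)$. The measure $dr/r$ is invariant under doubling, so the hops of $v$ telescope:
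\begin{align*}
\sum_{(x,y)\in H}a_v(x,y)(\one_x-\one_y)
&=\frac1{\ln2}\int_{r_0}^{r_1}\bigl(\one_{c_v(r)}-\one_{c_v(2r)}\bigr)\frac{dr}r\\
&=\frac1{\ln2}\left(\int_{r_0}^{2r_0}\one_{c_v(r)}\frac{dr}r-\int_{r_1}^{2r_1}\one_{c_v(r)}\frac{dr}r\right)
=\one_v-\one_o .
\end{align*}
Given a demand $b$, put $q(x,y)=\sum_vb(v)a_v(x,y)$, which may be negative. The flow $R(b)$ sends $q(x,y)$ units from $y$ to $x$ for each $(x,y)\in H$, first along $T_y$ to $s(x,y)$ and then along $T_x$. Both trees contain $s(x,y)$, since $x$ and $y$ belong to its list, and this walk has length $w(x,y)$. Hence
\begin{gather*}
DR(b)=\sum_{(x,y)\in H}q(x,y)(\one_x-\one_y)=\sum_vb(v)(\one_v-\one_o)=b,\\
\|R(b)\|_\ell\le\sum_{(x,y)\in H}w(x,y)\,|q(x,y)|=\|Pb\|_1 .
\end{gather*}

\paragraph{Running time.}
Compute the lists and trees by Lemma~\ref{lists}(b). The function $h_v$ jumps only at the jumps of $c_v$ and at their halves, so it is constant on each of fewer than $2K$ intervals. An interval $[r,r')$ on which $h_v=(x,y)\in H$ contributes $\log_2(r'/r)$ to $a_v(x,y)$. Thus each column has at most $2K$ nonzero entries. Listing all these intervals and sorting them by their hops yields $H$, $s$, $w$, $a$ and $P$ in $O(Kn\log n)$ time. Multiplying by $P$ or $P^\top$, or computing $q$, takes $O(Kn)$ time.

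To compute $R(b)$, for each $(x,y)\in H$ place a charge $q(x,y)$ on $s(x,y)$ in $T_x$, and a charge $-q(x,y)$ on $s(x,y)$ in $T_y$. Then push the charges of every tree $T_x$ to its root $x$, in one pass from the leaves, and add up the resulting flows. The trees have $\sum_v|L(v)|\le Kn$ vertices in all, so this takes $O(m+Kn)$ time. This completes the proof of Theorem~\ref{pre}. \qed

\subsection{Proof of Lemma \ref{lists}}\label{listproof}
For part (a), let the order be $x_1,\dots,x_n$, fix $v$, and let $X_i=[x_i\in L(v)]$. Condition on $x_{i+1},\dots,x_n$. This determines $X_{i+1},\dots,X_n$ and leaves $x_i$ uniform among the other $i$ vertices. At most one of those is strictly closer to $v$ than all the rest, so the conditional expectation of $2^{X_i}$ is at most $1+1/i$. Applying this for $i=1,\dots,n$ in turn gives
\[
\Exp\,2^{|L(v)|}\le\prod_{i=1}^n\Bigl(1+\frac1i\Bigr)=n+1 .
\]
By Markov's inequality, $|L(v)|>3\log_2(n+1)$ with probability at most $(n+1)^{-2}$. A union bound over $v$ proves (a).

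For part (b), process the vertices $x$ in order. Maintain the distance $\gamma(v)$ from each $v$ to the vertices processed so far, initially $\infty$. When $x$ is reached, the vertices whose lists contain $x$ form the set $C=\{v:d(x,v)<\gamma(v)\}$. If $v\in C$ and $u$ lies on a shortest path from $x$ to $v$, then
\[
\gamma(u)\ge\gamma(v)-d(u,v)>d(x,v)-d(u,v)=d(x,u),
\]
so $u\in C$. Run Dijkstra's algorithm from $x$, but give a vertex $v$ a label only if that label is less than $\gamma(v)$. Labels are lengths of walks from $x$, so only vertices of $C$ are labelled. Since $C$ contains the shortest paths to its members, each of them receives its true distance. This produces $T_x$ and the new list entries, and we then set $\gamma(v)=d(x,v)$ for $v\in C$. With a binary heap, the search takes $O(\sum_{v\in C}\deg(v)\log n)$ time. Each vertex belongs to $C$ for at most $K$ choices of $x$, so the total is $O(Km\log n)$. \qed

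\end{document}
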